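\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}

\title{Planar duality, type II matrices, and association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two association schemes are planar dual when the partition function of each connected plane graph in one scheme agrees, after normalization, with that of the dual graph in the other. Translation schemes have planar duals, but a formally self-dual scheme need not have one. We characterize the schemes that do. A commutative association scheme has a planar dual if and only if its Bose--Mesner algebra lies in the Nomura algebra of a type II matrix with entries in a nonzero, possibly noncommutative, algebra. The entries can be taken to be unitary operators. We construct a scheme for which they cannot be taken in any finite-dimensional algebra. We also show that no finite list of plane graphs tests planar duality, even among formally self-dual schemes. As an application, the scheme of an affine plane has a planar dual exactly when the plane is a translation plane.
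\end{abstract}

\section{Introduction}

Planar duality for Bose--Mesner algebras goes back to Jaeger \cite{J}. Informally it means the following. Attach a matrix from a Bose--Mesner algebra to each edge of a connected plane graph. Color the faces by the points of the scheme, multiply the matrix entries read off across the edges, and sum over all colorings. A planar dual is a second scheme in which the same number, suitably normalized, is obtained by coloring the nodes instead. For schemes on two points this is the Kramers--Wannier duality of the Ising model.

The notion governs the dualization of theorems about association schemes. Martin \cite{M} expressed such theorems as implications between equations in certain tensors, called scaffolds. He conjectured that the planar dual of a valid implication is valid. Liang, Tan, Tanaka and Wang \cite{LTTW} normalized the conjecture and proved it for translation schemes, extending a result of Jaeger on abelian groups. The recent paper \cite{P} shows that a commutative scheme has a planar dual if and only if it satisfies the normalized dual of every equational implication valid for all commutative schemes with the same number of classes. That paper also answers a question of Jaeger, by constructing a formally self-dual scheme that satisfies duality for the graph $K_4$ but has no planar dual. This leaves the problem of describing the schemes that have one.

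Type II matrices provide another source of dualities. Jaeger, Matsumoto and Nomura \cite{JMN} attached to each complex type II matrix $W$ a Bose--Mesner algebra $N(W)$, called its Nomura algebra, together with a formal dual of $N(W)$. We allow the entries of $W$ to lie in an arbitrary nonzero algebra, while $N(W)$ continues to consist of complex matrices.

Our main result is Theorem \ref{thm:main}. It states that a commutative scheme has a planar dual if and only if its Bose--Mesner algebra is contained in some $N(W)$. Moreover, every planar duality is induced by a matrix $W$ whose entries are unitary operators. We then prove three further results.
\begin{itemize}
\item Some planar dualities are induced by no type II matrix over a finite-dimensional algebra, and in particular by no complex type II matrix (Theorem \ref{thm:infinite}).
\item For every $m$ there is a formally self-dual scheme that satisfies duality for all connected plane graphs with at most $m$ edges, but has no planar dual (Theorem \ref{thm:test}). This extends the $K_4$ result of \cite{P} to every finite list of graphs.
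\item A net with at least three parallel classes has a planar dual if and only if it has a regular abelian group of translations (Theorem \ref{thm:net}).
\end{itemize}
The characterization is structural. It does not give an algorithm, and we do not know whether the existence of a planar dual is decidable.

Several of our tools come from elsewhere. Type II matrices with unitary entries are the Hadamard matrices of unitary operators of Farkas, Kaniewski and Nayak \cite{FKN}; Banica \cite{Ba} studied a version with additional commutation relations. Theorem \ref{thm:main} is an analogue of the theorem of Man\v{c}inska and Roberson \cite{MR} that identifies quantum isomorphism of graphs with equality of planar homomorphism counts. Our construction of $W$ is modelled on the linking algebra of a monoidal equivalence \cite{BRV,Br}, although we give direct proofs and use no quantum groups.

The sections are arranged as follows.
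\begin{quote}
2. Diagrams and planar duals\\
3. Type II matrices over an algebra\\
4. From a type II matrix to a planar dual\\
5. From a planar dual to a type II matrix\\
6. Square complexes and association schemes\\
7. Two examples\\
8. Nets and affine planes
\end{quote}

\section{Diagrams and planar duals}

In this section we fix our conventions. Algebras are associative, unital, and over $\C$. For a finite nonempty set $X$, let $\Mat_X(\C)$ denote the algebra of complex matrices indexed by $X$. We write $I$ for the identity matrix, $J$ for the all ones matrix, and $\circ$ for the entrywise product.

A {\em scheme} on $X$ is a list of nonzero $01$-matrices $A_0=I,A_1,\ldots,A_d$ that sum to $J$, are permuted by transposition, and span a commutative algebra. This algebra is the {\em Bose--Mesner algebra}. Its primitive idempotents $E_0=|X|^{-1}J,E_1,\ldots,E_d$ are Hermitian and sum to $I$. See \cite{BCN} for background.

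For the next two definitions, let $X$, $Y$ be sets of the same size $n$. Let $\cM$ be a subspace of $\Mat_X(\C)$, and let $\Psi:\cM\to\Mat_Y(\C)$ be linear.

\begin{definition}
A {\em diagram of order $\ell\geq0$} consists of the following.
\begin{itemize}
\item[(i)] A finite nonempty directed graph, connected as an undirected graph, embedded in the interior of a closed disk. Loops and multiple edges are allowed.
\item[(ii)] A {\em weight} $M_e\in\cM$ for each edge $e$.
\item[(iii)] A family of $\ell$ arcs, called {\em legs}, each joining a node to the boundary circle. Legs meet the graph and each other only at their initial nodes. They are numbered $1,\ldots,\ell$ clockwise.
\end{itemize}
The {\em regions} are the components of the complement of the graph and the legs. For $\ell\geq1$ exactly $\ell$ regions meet the boundary circle. Let $R_j$ denote the one between legs $j$ and $j+1$, with indices read modulo $\ell$.
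\end{definition}

\begin{definition}
For a diagram $D$ of order $\ell$ with $\nu$ nodes, define $f_D:Y^\ell\to\C$ and $g_D:X^\ell\to\C$ by
\begin{align*}
f_D(y_1,\ldots,y_\ell)&=\sum_\kappa\prod_e\Psi(M_e)\bigl(\kappa(\mathrm{tail}\,e),\kappa(\mathrm{head}\,e)\bigr),\\
g_D(x_1,\ldots,x_\ell)&=n^{\nu-1}\sum_\lambda\prod_eM_e\bigl(\lambda(\mathrm{left}\,e),\lambda(\mathrm{right}\,e)\bigr).
\end{align*}
Here $\kappa$ runs over the maps from nodes to $Y$ that send the node of leg $j$ to $y_j$ for all $j$. Similarly, $\lambda$ runs over the maps from regions to $X$ that send $R_j$ to $x_j$ for all $j$.
\end{definition}

Both functions are multilinear in the weights. For $\ell=0$ they are scalars. The normalization agrees with \cite{LTTW}.

\begin{definition}\label{def:dual}
Let $\cX$ be a scheme on $X$, with Bose--Mesner algebra $\cM$ and primitive idempotents $\{E_i\}_{i=0}^d$. Let $\cY$ be a scheme on $Y$ with matrices $\{B_i\}_{i=0}^d$, and define $\Psi(E_i)=B_i$. We call $\Psi$ a {\em planar duality} if $f_D=g_D$ for every diagram $D$ of order $0$. If this holds for some numbering of the $B_i$, we call $\cY$ a {\em planar dual} of $\cX$.
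\end{definition}

We will use four operations on diagrams.

\begin{lemma}\label{lem:ops}
Let $D$ have order $\ell\geq1$, and let $M\in\cM$. In each case below, $D'$ denotes the resulting diagram.
\begin{itemize}
\item[\rm(i)] Add an edge of weight $M$ from the node of leg $j$ to the node of leg $j+1$, drawn in $R_j$ alongside these legs and the boundary arc between them. Then
\[
f_{D'}=\Psi(M)(y_j,y_{j+1})f_D,\qquad g_{D'}=\sum_{z\in X}M(x_j,z)\,g_D|_{x_j=z}.
\]
\item[\rm(ii)] Put a new node on leg $j$, and turn the inner part of this leg into an edge of weight $M$ directed away from the new node. Then
\[
f_{D'}=\sum_{z\in Y}\Psi(M)(y_j,z)\,f_D|_{y_j=z},\qquad g_{D'}=nM(x_j,x_{j-1})g_D.
\]
\item[\rm(iii)] For $\ell\geq2$, erase leg $j$. Then $f_{D'}=\sum_{y_j}f_D$, and $g_{D'}$ is the restriction of $g_D$ to $x_{j-1}=x_j$.
\item[\rm(iv)] Replace leg $j$ by two parallel legs, with variables $y_j,y_j'$. Then $f_{D'}=\delta_{y_j,y_j'}f_D$, and $g_{D'}$ equals $g_D$, independently of the variable of the new region.
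\end{itemize}
\end{lemma}

\begin{proof}
In (i) the new edge has the new boundary region on its left and the old region $R_j$ on its right. In (ii) it has $R_j$ on its left and $R_{j-1}$ on its right, and $\nu$ increases by one. In (iii) two regions merge. In (iv) the new region meets no edge.
\end{proof}

\section{Type II matrices over an algebra}

Throughout this section and the next, $\cA$ is a nonzero algebra with group of units $\cA^\times$, and $|X|=|Y|=n$.

\begin{definition}
For a matrix $W:Y\times X\to\cA^\times$ define row vectors $u_{y,y'}\in\cA^X$ and $v_{x,x'}\in\cA^Y$ by
\[
u_{y,y'}(x)=W(y,x)W(y',x)^{-1},\qquad v_{x,x'}(y)=W(y,x)^{-1}W(y,x').
\]
We call $W$ a {\em type II matrix over $\cA$} if, for all $x,x'\in X$ and $y,y'\in Y$,
\begin{equation}\label{eq:II}
\sum_{z\in X}u_{y,y'}(z)=n\delta_{y,y'},\qquad\sum_{z\in Y}v_{x,x'}(z)=n\delta_{x,x'}.
\end{equation}
\end{definition}

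Fix such a matrix $W$, and put $W^-(x,y)=W(y,x)^{-1}$. Passing from $W$ to $W^-$ interchanges the vectors $u$ and $v$. Hence $W^-$ is also type II.

\begin{definition}
The {\em Nomura algebra} $N(W)$ is the set of $M\in\Mat_X(\C)$ for which there is a matrix $\Psi_W(M)\in\Mat_Y(\C)$ with
\begin{equation}\label{eq:eigen}
u_{y,y'}M=\Psi_W(M)(y,y')\,u_{y,y'}\qquad(y,y'\in Y).
\end{equation}
\end{definition}

The matrix $\Psi_W(M)$ is unique because $u_{y,y'}\neq0$. Abbreviate $\Psi=\Psi_W$ and $\Psi^-=\Psi_{W^-}$. For $\cA=\C$ the results of this section are in \cite{JMN}. We include the proofs, since the order of the factors now matters.

\begin{lemma}\label{lem:rotate}
For $M\in N(W)$ and $x,x'\in X$,
\[
v_{x,x'}\Psi(M)=nM(x,x')v_{x,x'},\qquad v_{x,x'}\Psi(M)^t=nM(x',x)v_{x,x'}.
\]
\end{lemma}

\begin{proof}
Multiply the $x'$-entry of \eqref{eq:eigen} on the left by $W(y,x)^{-1}$ and on the right by $W(y',x')$. Summing over $y$ and using \eqref{eq:II} gives the $y'$-entry of the first equation. For the second, multiply the $x$-entry of \eqref{eq:eigen} by the same two factors, and sum over $y'$.
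\end{proof}

\begin{lemma}\label{lem:nomura}
The following hold.
\begin{itemize}
\item[\rm(i)] The map $\Psi$ is a linear bijection $N(W)\to N(W^-)$ with inverse $n^{-1}\Psi^-$.
\item[\rm(ii)] The space $N(W)$ contains $I,J$ and is closed under transposition and both products. For $M,M'\in N(W)$,
\begin{gather*}
\Psi(I)=J,\qquad\Psi(J)=nI,\qquad\Psi(M^t)=\Psi(M)^t,\\
\Psi(MM')=\Psi(M)\circ\Psi(M'),\qquad n\Psi(M\circ M')=\Psi(M)\Psi(M').
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply the first equation of Lemma \ref{lem:rotate} to $W$ and to $W^-$.

(ii) The assertions about $I$, $J$ and $MM'$ follow from \eqref{eq:II} and \eqref{eq:eigen}. The assertion about $MM'$, applied to $W^-$, gives $\Psi^-(\Psi(M)\Psi(M'))=n^2M\circ M'$. The second equation of Lemma \ref{lem:rotate} gives $\Psi^-(\Psi(M)^t)=nM^t$. Now use (i).
\end{proof}

\begin{corollary}\label{cor:scheme}
Suppose that $N(W)$ contains the Bose--Mesner algebra of a scheme with primitive idempotents $\{E_i\}_{i=0}^d$. Then $\{\Psi(E_i)\}_{i=0}^d$ is a scheme on $Y$.
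\end{corollary}

\begin{proof}
By Lemma \ref{lem:nomura}, the matrices $B_i=\Psi(E_i)$ are nonzero, satisfy $B_i\circ B_i=B_i$, sum to $J$, and are permuted by transposition. Also $B_0=I$ and $B_iB_j=n\Psi(E_i\circ E_j)=B_jB_i$.
\end{proof}

\section{From a type II matrix to a planar dual}

In this section diagrams have weights in $N(W)$, and $\Psi=\Psi_W$. For $y\in Y^\ell$ and $x\in X^\ell$ put
\[
K(y,x)=u_{y_1,y_2}(x_1)\,u_{y_2,y_3}(x_2)\cdots u_{y_\ell,y_1}(x_\ell).
\]
For $j\neq1$, the variable $y_j$ enters this product only through the factor $v_{x_{j-1},x_j}(y_j)$.

\begin{lemma}\label{lem:kernel}
Every diagram $D$ of order $\ell\geq1$ satisfies
\begin{equation}\label{eq:kernel}
\sum_{x\in X^\ell}K(y,x)g_D(x)=n^\ell f_D(y)\,1\qquad(y\in Y^\ell).
\end{equation}
\end{lemma}

\begin{proof}
Call $D$ {\em good} if \eqref{eq:kernel} holds. Consider the operations of Lemma \ref{lem:ops}. Operation (i) preserves goodness by \eqref{eq:eigen}, and (iv) does so by the first equation in \eqref{eq:II}. For $j\neq1$, operation (ii) preserves goodness by the second equation of Lemma \ref{lem:rotate}, and (iii) does so by the second equation in \eqref{eq:II}. In proving that $D$ is good, we may therefore add legs to it, keeping leg $1$. We may also reverse an edge and transpose its weight, since this changes neither $f_D$ nor $g_D$.

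We use induction on the number of edges. A single node with one leg is good, since then $K$, $f_D$, $g_D$ all equal $1$. By (iv), every diagram without edges is good.

Suppose that the underlying graph has a cycle. Then some edge $e$ has the outer face of the graph on one side and a bounded face on the other. Add a leg at each end of $e$, immediately next to its outer side. After reversing $e$ if necessary, the resulting diagram arises by (i) from a diagram with fewer edges.

Suppose that the graph is a tree with at least one edge. Choose a leaf that does not carry leg $1$. By (iii) and (iv) we may assume that it carries exactly one leg. After reversing its edge if necessary, the diagram arises by (ii) from a diagram with fewer edges.
\end{proof}

\begin{proposition}\label{prop:forward}
Every diagram $D$ of order $0$ with weights in $N(W)$ satisfies $f_D=g_D$.
\end{proposition}

\begin{proof}
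Add one leg to obtain $D'$. In order $1$ we have $K=1$. So $g_D=\sum_xg_{D'}(x)=nf_{D'}(y)$ for each $y\in Y$. Averaging over $y$ gives $g_D=\sum_yf_{D'}(y)=f_D$.
\end{proof}

\section{From a planar dual to a type II matrix}

We turn to the converse. Until Theorem \ref{thm:main}, let $\Psi:E_i\mapsto B_i$ be a planar duality as in Definition \ref{def:dual}. All weights in this section are among the $E_i$. The spaces $\C^{X^\ell}$ and $\C^{Y^\ell}$ carry their standard Hermitian inner products.

\begin{lemma}\label{lem:inner}
For diagrams $D,D'$ of order $\ell\geq1$,
\[
\langle g_D,g_{D'}\rangle=n^{\ell-1}\langle f_D,f_{D'}\rangle.
\]
\end{lemma}

\begin{proof}
Glue the disk of $D$ to the mirror image of the disk of $D'$, forming a sphere. Turn each pair of matching legs into an edge of weight $E_0$. Removing a small disk from a region gives a diagram $C$ of order $0$.

Since $B_0=I$ and the $B_i$ are real, $f_C=\langle f_D,f_{D'}\rangle$. Reflection interchanges left and right. As the $E_i$ are Hermitian, it replaces $g_{D'}$ by its complex conjugate. Each of the $\ell$ new edges contributes $n^{-1}$ to $g_C$, and the numbers of nodes add. Therefore $g_C=n^{1-\ell}\langle g_D,g_{D'}\rangle$. By assumption $f_C=g_C$.
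\end{proof}

\begin{definition}
For $\ell\geq1$ let $P_\ell$ be the span of the $g_D$, where $D$ has order $\ell$. Let $U_\ell:\C^{X^\ell}\to\C^{Y^\ell}$ be the linear map that vanishes on $P_\ell^\perp$ and satisfies $U_\ell g_D=n^\ell f_D$ for all such $D$. It exists by Lemma \ref{lem:inner}.
\end{definition}

Consider the complete bipartite graph on the disjoint union of $X$ and $Y$, and fix $o\in Y$. Define a function $\varphi$ on the closed walks at $o$ by
\[
\varphi(y_1x_1y_2x_2\cdots y_\ell x_\ell y_1)=U_\ell(y,x)\qquad(y_1=o),
\]
where the right side is a matrix entry of $U_\ell$. Give $\varphi$ the value $1$ on the walk of length $0$.

\begin{lemma}\label{lem:walks}
The following hold for $x,x'\in X$ and $y,y'\in Y$. In each equation the omitted parts of the walks agree.
\begin{align}
\varphi(\cdots yxy\cdots)&=\varphi(\cdots y\cdots),\label{eq:a}\\
\varphi(\cdots xyx\cdots)&=\varphi(\cdots x\cdots),\label{eq:b}\\
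\sum_{z\in Y}\varphi(\cdots xzx'\cdots)&=n\delta_{x,x'}\,\varphi(\cdots x\cdots),\label{eq:c}\\
\sum_{z\in X}\varphi(\cdots yzy'\cdots)E_i(z,x)&=B_i(y,y')\,\varphi(\cdots yxy'\cdots).\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
We use the following principle. Let $S:\C^{X^\ell}\to\C^{X^k}$ and $S':\C^{Y^\ell}\to\C^{Y^k}$ be linear, with $S^*P_k\subseteq P_\ell$. If $U_kS=S'U_\ell$ on $P_\ell$, then this equation holds everywhere, since both sides vanish on $P_\ell^\perp$.

On functions of the variables $x_j$, let $\sE_i$ apply $E_i$ to one variable. Let $\sC$ insert a dummy variable, and let $\sD$ identify two cyclically adjacent variables. By Lemma \ref{lem:ops}(i), (iv), (iii), these maps preserve the family of spaces $P_\ell$. The map $\sE_i$ is self-adjoint. We now examine $\sC^*$ and $\sD^*$.

The map $\sC^*$ sums over a variable $x_j$. Given $D$ of order $\ell+1$, apply operation (i) in $R_j$ with weight $E_0$. Then erase one of the two adjacent legs, keeping leg $1$. For the resulting diagram $D'$ we have $\sC^*g_D=ng_{D'}$, and $f_{D'}$ is the restriction of $f_D$ to $y_j=y_{j+1}$. Thus $\sC^*P_{\ell+1}\subseteq P_\ell$, and
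\[
U_\ell\sC^*g_D=(U_{\ell+1}g_D)|_{y_j=y_{j+1}}.
\]

The map $\sD^*$ inserts a variable $z$ next to $x_j$ and multiplies by $\delta_{z,x_j}$. Given $D$ of order $\ell$, double leg $j$. Then apply operation (ii) with weight $E_i$ to the second copy, obtaining $D_i$. Since $\sum_iE_i=I$, we have $\sD^*g_D=n^{-1}\sum_ig_{D_i}$. Since $\sum_iB_i=J$, the function $\sum_if_{D_i}$ is $f_D$ with a dummy variable inserted. Thus $\sD^*P_\ell\subseteq P_{\ell+1}$, and $U_{\ell+1}\sD^*g_D$ is $U_\ell g_D$ with a dummy variable inserted.

Finally, Lemma \ref{lem:ops}(iii), (i) give
\[
nU_\ell\sD g_D=\sum_{y_j}U_{\ell+1}g_D,\qquad U_\ell\sE_ig_D=B_i(y_j,y_{j+1})U_\ell g_D,
\]
for diagrams $D$ of order $\ell+1$ and $\ell$ respectively.

Apply the principle with $S=\sC^*,\sD^*,\sD,\sE_i$, and compare matrix entries. This yields \eqref{eq:a}--\eqref{eq:d}, except for the case $\varphi(oxo)=1$ of \eqref{eq:a}. The cases already proved give $\varphi(oxo)=\varphi(oxox'o)=\varphi(ox'o)$. The single node with one leg gives $\sum_x\varphi(oxo)=n$. The remaining case follows.
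\end{proof}

By \eqref{eq:a} and \eqref{eq:b}, $\varphi$ is a function on the fundamental group $\Pi$ of the bipartite graph at $o$.

\begin{lemma}\label{lem:positive}
The function $\varphi$ is positive definite on $\Pi$.
\end{lemma}

\begin{proof}
Finitely many elements of $\Pi$ can be represented by walks of a common length $2k\geq2$. So it suffices to show that the matrix $(\varphi(pp'^{-1}))$, indexed by the closed walks at $o$ of length $2k$, is positive semidefinite.

Draw a diagram $D$ of order $2k$ with leg $1$ on the left and leg $k+1$ on the right. Then $k-1$ legs point up and $k-1$ point down. View $g_D$ as a matrix with row index $(x_1,\ldots,x_k)$ and column index $(x_{2k},\ldots,x_{k+1})$. Set $y_1=y_{k+1}=o$ in $f_D$, and view the result as a matrix $\tilde f_D$ with row index $(y_2,\ldots,y_k)$ and column index $(y_{2k},\ldots,y_{k+2})$.

Place $D$ above a second diagram $D'$. Join the lower legs of $D$ to the upper legs of $D'$, the two left legs to each other, and the two right legs to each other. Give these $k+1$ new edges weight $E_0$. Attach new left and right legs at the nodes that carried the left and right legs of $D$, just outside the new edges. For the resulting diagram $DD'$,
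\[
g_{DD'}=n^{-k}g_Dg_{D'},\qquad\tilde f_{DD'}=\tilde f_D\tilde f_{D'}.
\]
Reflection in a horizontal line replaces both $g_D$ and $\tilde f_D$ by their adjoints. Hence $P_{2k}$ is a $*$-closed space of matrices that is closed under multiplication. The rule $\pi(n^{-k}g_D)=\tilde f_D$ defines a $*$-homomorphism on it, which is well defined by Lemma \ref{lem:inner}.

Write $P_{2k}$ as a direct sum of full matrix algebras, with matrix units $e^\mu_{ij}$ satisfying $(e^\mu_{ij})^*=e^\mu_{ji}$. These form an orthogonal basis of $P_{2k}$, and $c_\mu=\|e^\mu_{ij}\|^2$ depends only on $\mu$. Expanding $U_{2k}$ in this basis shows that $(\varphi(pp'^{-1}))$ is the matrix
\[
n^{3k}\sum_\mu c_\mu^{-1}\sum_{i,j}\pi(e^\mu_{ij})\otimes\overline{e^\mu_{ij}}.
\]
Each inner sum is Hermitian, and its square is a positive multiple of itself. So each inner sum is positive semidefinite.
\end{proof}

\begin{proposition}\label{prop:back}
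There is a type II matrix $W$, whose entries are unitary operators on a nonzero Hilbert space, such that $E_i\in N(W)$ and $\Psi_W(E_i)=B_i$ for $0\leq i\leq d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:positive} and the GNS construction, there is a unitary representation $\rho$ of $\Pi$ with a cyclic unit vector $\xi$ such that $\varphi(p)=\langle\rho(p)\xi,\xi\rangle$. If $r\in\C[\Pi]$ satisfies $\varphi(prp')=0$ for all $p,p'\in\Pi$, then $\rho(r)=0$.

For each vertex $s$ of the bipartite graph choose a walk $t_s$ from $o$ to $s$. Define
\[
W(y,x)=\rho\bigl(t_y\,(yx)\,t_x^{-1}\bigr).
\]
Then $u_{y,y'}(x)=\rho(t_y(yxy')t_{y'}^{-1})$ and $v_{x,x'}(y)=\rho(t_x(xyx')t_{x'}^{-1})$. By the first paragraph, \eqref{eq:c} gives the second equation in \eqref{eq:II}, and \eqref{eq:d} gives $u_{y,y'}E_i=B_i(y,y')u_{y,y'}$. The case $i=0$ is the first equation in \eqref{eq:II}.
\end{proof}

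We can now state our main result.

\begin{theorem}\label{thm:main}
For a scheme $\cX$ with Bose--Mesner algebra $\cM$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cX$ has a planar dual;
\item[\rm(ii)] $\cM\subseteq N(W)$ for a type II matrix $W$ over a nonzero algebra;
\item[\rm(iii)] $\cM\subseteq N(W)$ for a type II matrix $W$ whose entries are unitary operators on a nonzero Hilbert space.
\end{itemize}
Moreover, the planar dualities defined on $\cM$ are exactly the restrictions of the maps $\Psi_W$, with $W$ as in {\rm(ii)} or as in {\rm(iii)}.
\end{theorem}

\begin{proof}
For $W$ as in (ii), the restriction of $\Psi_W$ is a planar duality by Corollary \ref{cor:scheme} and Proposition \ref{prop:forward}. Every planar duality comes from a matrix as in (iii) by Proposition \ref{prop:back}. Such a matrix also satisfies (ii).
\end{proof}

\section{Square complexes and association schemes}\label{sec:square}

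In this section we construct schemes for which the criterion of Theorem \ref{thm:main} can be tested topologically. We twist a translation scheme by signs, in the spirit of Cai, F\"urer and Immerman \cite{CFI}.

\begin{definition}
A finite connected $2$-dimensional square complex $L$ is {\em admissible} if its $1$-skeleton is a simple bipartite graph, each square has four distinct corners, and no two squares have a common pair of opposite corners. We call a pair of opposite corners a {\em diagonal}.
\end{definition}

Fix an admissible complex $L$ with vertex classes $V_0,V_1$. Fix a map $\sigma$ from the squares of $L$ to $\{\pm1\}$. Let $G$ be the $\F_2$-vector space with basis $V_0\cup\{\omega\}$, where $\omega$ is a new symbol. Let $H$ be the $\F_2$-vector space with basis $V_1$. For a square $r$ with corners $p,p'\in V_0$ and $q,q'\in V_1$, put
\[
a_r=p+p',\qquad b_r=q+q',\qquad
s_r(\alpha)=\begin{cases}\sigma(r)&\text{if }\alpha\in\{p,p'\},\\1&\text{otherwise}\end{cases}\quad(\alpha\in G).
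\]
The $a_r$ are distinct and nonzero, and so are the $b_r$. Also $s_r(\alpha+a_r)=s_r(\alpha)$. Define
\[
\Omega=(G\times\{0\})\cup(\{0\}\times H)\cup\{(a_r,b_r)\mid r\text{ is a square}\}.
\]
For $(a,b)\in\Omega$ put $s_{a,b}=s_r$ if $(a,b)=(a_r,b_r)$, and $s_{a,b}=1$ otherwise.

Let $X=G\times\widehat H$ and $Y=\widehat G\times H$, where the hat denotes the character group. For $(a,b)\in\Omega$ define $T_{a,b}\in\Mat_X(\C)$ and $T'_{a,b}\in\Mat_Y(\C)$ by
\begin{align*}
T_{a,b}\bigl((\alpha,\chi),(\alpha',\chi')\bigr)&=|H|^{-1}\delta_{a,\alpha+\alpha'}\,(\chi\chi')(b)\,s_{a,b}(\alpha),\\
T'_{a,b}\bigl((\theta,\beta),(\theta',\beta')\bigr)&=\delta_{b,\beta+\beta'}\,(\theta\theta')(a).
\end{align*}

\begin{lemma}\label{lem:T}
The matrices $T_{a,b}$ form a basis for the Bose--Mesner algebra of a symmetric scheme $\cX(L,\sigma)$. In this basis, the structure constants of both products are independent of $\sigma$.
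\end{lemma}

\begin{proof}
The matrices are symmetric, nonzero, and mutually orthogonal. By the orthogonality of characters,
\[
T_{a,b}T_{a',b'}=\delta_{b,b'}T_{a+a',b},\qquad T_{a,b}\circ T_{a',b'}=\delta_{a,a'}|H|^{-1}T_{a,b+b'}.
\]
The indices on the right lie in $\Omega$ whenever the Kronecker symbol is nonzero. Also $I=\sum_bT_{0,b}$ and $J=|H|\sum_aT_{a,0}$. A space of symmetric matrices that contains $I,J$ and is closed under both products is a Bose--Mesner algebra \cite[Theorem 2.6.1]{BCN}.
\end{proof}

We first give a method for constructing type II matrices. It is an operator version of the generalized tensor product \cite{HS}.

\begin{definition}
A {\em solution} for a set $R$ of squares is a family of unitary operators $Q(\beta,\alpha)$ $(\beta\in H,\ \alpha\in G)$ on a nonzero Hilbert space, such that for all $r\in R$ and all $\alpha,\beta$,
\begin{equation}\label{eq:solution}
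Q(\beta+b_r,\alpha+a_r)\,Q(\beta,\alpha+a_r)^{-1}=s_r(\alpha)\,Q(\beta+b_r,\alpha)\,Q(\beta,\alpha)^{-1}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:dita}
Given a solution for $R$, the matrix
\[
W\bigl((\theta,\beta),(\alpha,\chi)\bigr)=\theta(\alpha)\chi(\beta)Q(\beta,\alpha)
\]
is type II. We have $T_{a,b}\in N(W)$ and $\Psi_W(T_{a,b})=T'_{a,b}$ whenever $a=0$, or $b=0$, or $(a,b)=(a_r,b_r)$ with $r\in R$.
\end{lemma}

\begin{proof}
The vector $u$ for the rows $(\theta,\beta)$ and $(\theta',\beta')$ is
\[
u(\alpha,\chi)=(\theta\theta')(\alpha)\,\chi(\beta+\beta')\,Q(\beta,\alpha)Q(\beta',\alpha)^{-1}.
\]
Its sum over $\chi$ vanishes unless $\beta=\beta'$. In that case the operators cancel, and summing over $\alpha$ gives the first equation in \eqref{eq:II}. For the second equation, sum first over $\theta$ and then over $\beta$.

We have $uT_{a,b}=0$ unless $b=\beta+\beta'$. In that case
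\[
(uT_{a,b})(\alpha,\chi)=s_{a,b}(\alpha)\,u(\alpha+a,\chi)=(\theta\theta')(a)\,u(\alpha,\chi).
\]
The last step is immediate if $a=0$ or $b=0$, and otherwise follows from \eqref{eq:solution}.
\end{proof}

\begin{lemma}\label{lem:cat}
Let $R$ be a set of squares such that no three of their diagonals form a triangle. Then $R$ has a solution.
\end{lemma}

\begin{proof}
Start with the complete bipartite graph on the disjoint union of $G$ and $H$. For each $r\in R$ and each pair of cosets $\{\alpha,\alpha+a_r\}$, $\{\beta,\beta+b_r\}$, attach a square along the corresponding $4$-cycle, and give it the sign $s_r(\alpha)$. Call the resulting complex $Z$.

The link of a vertex in $H$ is the Cayley graph of $G$ with connection set $\{a_r\}_{r\in R}$. It is simple because the $a_r$ are distinct and nonzero. It has no triangle, because three of the $a_r$ sum to zero only if the corresponding diagonals form a triangle. The same applies to vertices in $G$. By the link condition and the Cartan--Hadamard theorem \cite[Theorems II.5.20, II.4.1]{BH}, the universal cover $\widetilde Z$ is contractible. In particular $H^2(\widetilde Z,\{\pm1\})=0$. So the edges of $\widetilde Z$ can be given signs whose product around each square is the sign of its image in $Z$.

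For each vertex of $Z$, form the Hilbert space that has the lifts of this vertex as an orthonormal basis. These spaces have the same dimension, so we identify them with one space. A lift $\tilde\alpha$ of $\alpha\in G$ is adjacent to a unique lift $\tilde\beta$ of $\beta\in H$. Let $Q(\beta,\alpha)$ send $\tilde\alpha$ to $\tilde\beta$ times the sign of the edge between them. This operator is unitary. The paths $\beta,\alpha,\beta+b_r$ and $\beta,\alpha+a_r,\beta+b_r$, lifted from a common vertex, bound a square of $\widetilde Z$. This gives \eqref{eq:solution}.
\end{proof}

Next we give an obstruction. Recall that $\sigma$ is a {\em coboundary} if the edges of $L$ have signs whose product around each square $r$ is $\sigma(r)$.

\begin{proposition}\label{prop:obstruction}
Let $W$ be a type II matrix over a nonzero algebra $\cA$, such that $N(W)$ contains every $T_{a,b}$. Assume one of the following:
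\begin{itemize}
\item[\rm(i)] $L$ is simply connected;
\item[\rm(ii)] $\cA$ has finite dimension, and $\pi_1(L)$ has no nontrivial finite quotient.
\end{itemize}
Then $\sigma$ is a coboundary.
\end{proposition}

\begin{proof}
The $T_{0,b}$ are orthogonal idempotents with sum $I$. So for any rows $y,y'$ of $W$ there is a unique $b=b(y,y')\in H$ with $u_{y,y'}T_{0,b}=u_{y,y'}$. This equation says that
\[
u_{y,y'}(\alpha,\chi)=\chi(b)\,u_{y,y'}(\alpha,1).
\]
It follows that $b(y,y')+b(y',y'')=b(y,y'')$. Fix a row $y_*$. By Corollary \ref{cor:scheme}, each $\Psi_W(T_{0,b})$ is a nonzero $01$-matrix with constant column sums. Hence for each $q\in V_1$ there is a row $y_q$ with $b(y_q,y_*)=q$. Put $Q(q,\alpha)=W(y_q,(\alpha,1))$.

Let $r$ be a square with corners $p,p'\in V_0$ and $q,q'\in V_1$. Then $b(y_q,y_{q'})=b_r$. Applying \eqref{eq:eigen} to $T_{a_r,b_r}$ gives a scalar $t_r\neq0$ such that
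\[
Q(q,\alpha+a_r)Q(q',\alpha+a_r)^{-1}=s_r(\alpha)\,t_r\,Q(q,\alpha)Q(q',\alpha)^{-1}\qquad(\alpha\in G).
\]
We use this at $\alpha=p$, where $s_r=\sigma(r)$, and at $\alpha=p+\omega$, where $s_r=1$. Let $\cB=\cA\otimes\cA^{\rm op}$. For an edge $pq$ of $L$ define
\[
F(q,p)=Q(q,p)\otimes Q(q,p+\omega)^{-1}\in\cB^\times.
\]
Inversion is a group homomorphism $\cA^\times\to(\cA^{\rm op})^\times$ that inverts scalars. So $t_r$ cancels, and
\begin{equation}\label{eq:holonomy}
F(q,p')F(q',p')^{-1}=\sigma(r)\,F(q,p)F(q',p)^{-1}.
\end{equation}

Equation \eqref{eq:holonomy} is preserved when $F(q,p)$ is replaced by $h_qF(q,p)h_p$, for units $h_p,h_q$ attached to the vertices. We may therefore assume that $F=1$ on a spanning tree of $L$. Let $\Lambda\subseteq\cB^\times$ be the group generated by $-1$ and the values of $F$. By \eqref{eq:holonomy}, $\Lambda/\{\pm1\}$ is a quotient of $\pi_1(L)$.

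In case (i) this quotient is trivial. In case (ii) it is a finitely generated linear group, since the homomorphism $z\mapsto z\otimes z$ on $\cB^\times$ has kernel $\{\pm1\}$. By Malcev's theorem \cite{Mal} it is residually finite, so again it is trivial. In both cases $F$ takes values in $\{\pm1\}$, and \eqref{eq:holonomy} shows that $\sigma$ is a coboundary.
\end{proof}

\section{Two examples}

We apply Section \ref{sec:square} to two complexes. The first shows that infinite-dimensional algebras are needed in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:infinite}
There is a symmetric scheme that has a planar dual, but whose Bose--Mesner algebra is not contained in $N(W)$ for any type II matrix $W$ over a nonzero finite-dimensional algebra.
\end{theorem}

\begin{proof}
By Burger and Mozes \cite[Section 6]{BM}, there is a finite square complex whose fundamental group is infinite and simple, and whose universal cover is a product of two regular trees with valencies $k_1,k_2\geq5$. If it has $c$ vertices, its Euler characteristic is $c(k_1-2)(k_2-2)/4>1$. Hence its second cohomology with coefficients in $\{\pm1\}$ is nonzero.

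Subdivide each square into a $k\times k$ grid, with $k$ even and large, and call the result $L$. Its $1$-skeleton is bipartite since $k$ is even. Since $k$ is large, every closed edge path of length at most $6$ lifts to a closed path in the universal cover, which is again a product of two trees. In such a product a diagonal determines its square. No three diagonals there form a triangle, since each diagonal projects to an edge of the first tree. So $L$ is admissible, and Lemma \ref{lem:cat} applies to the set of all its squares.

Choose $\sigma$ that is not a coboundary. By Lemmas \ref{lem:dita}, \ref{lem:cat} and Theorem \ref{thm:main}, the scheme $\cX(L,\sigma)$ has a planar dual. Proposition \ref{prop:obstruction}(ii) excludes finite-dimensional algebras.
\end{proof}

For the second example we need a fact about direct products. The Bose--Mesner algebra of a direct product of schemes is the tensor product of their Bose--Mesner algebras.

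\begin{lemma}\label{lem:product}
Let $\cX$, $\cX'$ be schemes on $X$, $X'$. If $\cX\times\cX'$ has a planar dual, then so does $\cX$.
\end{lemma}

\begin{proof}
Take $W$ for the product as in Theorem \ref{thm:main}(ii), and put $E=I\otimes|X'|^{-1}J$. Then $\Psi_W(E)(y,y')$ is $1$ if $u_{y,y'}$ is independent of the coordinate in $X'$, and $0$ otherwise. This defines an equivalence relation on the rows. Let $Y_0$ be a class, and identify $X$ with $X\times\{x_0'\}$ for some $x_0'\in X'$.

Lemma \ref{lem:rotate}, applied to $E$, gives $\sum_{y\in Y_0}v_{x,z}(y)=|X|\delta_{x,z}$ for $x,z\in X$. In particular $|Y_0|=|X|$. For $y,y'\in Y_0$, equation \eqref{eq:II} gives $\sum_{x\in X}u_{y,y'}(x)=|X|\delta_{y,y'}$. So the restriction $W_0$ of $W$ to $Y_0\times X$ is type II. If $M\otimes I\in N(W)$ then $M\in N(W_0)$. Now apply Theorem \ref{thm:main}.
\end{proof}

Consider a symmetric scheme on $n$ points. A {\em formal self-duality} is a linear map $\Theta$ from its Bose--Mesner algebra to itself such that $\Theta(MM')=\Theta(M)\circ\Theta(M')$ and $\Theta^2=n\,\mathrm{id}$.

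\begin{theorem}\label{thm:test}
For every $m\geq1$ there is a symmetric scheme with a formal self-duality $\Theta$ such that:
\begin{itemize}
\item[\rm(i)] with respect to $\Theta$, we have $f_D=g_D$ for every diagram of order $0$ with at most $m$ edges;
\item[\rm(ii)] the scheme has no planar dual.
\end{itemize}
\end{theorem}

\begin{proof}
Let $L$ be the surface of the cube $[0,2m+2]^3$, divided into unit squares. It is admissible and simply connected. Let $r_0$ be a square with a corner at the center of a face. Put $\sigma(r_0)=-1$, and $\sigma(r)=1$ for $r\neq r_0$. Each edge lies in two squares, so the values of a coboundary have product $1$. Thus $\sigma$ is not a coboundary. By Proposition \ref{prop:obstruction}(i) and Theorem \ref{thm:main}, $\cX=\cX(L,\sigma)$ has no planar dual.

We claim that every set $R$ of at most $m$ squares has a solution. If $r_0\notin R$, take $Q=1$. Otherwise let $R_0$ be the component of $r_0$ in $R$, where squares are adjacent if they share a vertex. It lies in one face of the cube. Each of its diagonals changes the parity of a fixed coordinate on that face, so no three form a triangle. By Lemma \ref{lem:cat}, $R_0$ has a solution $Q_0$. Let $\tau$ be the coordinate projection of $H$ onto the span of the corners of $R_0$ in $V_1$. It fixes $b_r$ for $r\in R_0$. For $r\in R\setminus R_0$ we have $\tau b_r=0$ and $s_r=1$. Hence $Q(\beta,\alpha)=Q_0(\tau\beta,\alpha)$ is a solution for $R$, as claimed.

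Apply Lemma \ref{lem:dita} and Corollary \ref{cor:scheme} with trivial signs and $Q=1$. This shows that the $T'_{a,b}$ form a basis for the Bose--Mesner algebra of a symmetric scheme $\cY$. Returning to our $\sigma$, put $n=|X|$ and define
\[
\Theta(T_{a,b}\otimes T'_{a',b'})=n\,T_{a',b'}\otimes T'_{a,b}.
\]
For trivial signs this is a formal self-duality by Lemma \ref{lem:nomura}. By Lemma \ref{lem:T} it is therefore a formal self-duality of $\cX\times\cY$. This scheme satisfies (ii) by Lemma \ref{lem:product}.

To prove (i) we may assume that each weight has the form $T_{a,b}\otimes T'_{a',b'}$. Then $f_D$ and $g_D$ each split into two factors, one for the map $T_{a,b}\mapsto T'_{a,b}$ and one for the map $T'_{a,b}\mapsto nT_{a,b}$. Each factor involves at most $m$ squares. By the claim and Lemmas \ref{lem:dita}, \ref{lem:nomura}(i), on the weights that occur the first map has the form $\Psi_W$ and the second has the form $\Psi_{W^-}$, for suitable matrices $W$. Apply Proposition \ref{prop:forward} to each factor.
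\end{proof}

\section{Nets and affine planes}

We finish with a family of schemes for which Theorem \ref{thm:main} gives an explicit answer.

A {\em net} of order $h\geq2$ is a set $X$ of $h^2$ points with $k$ partitions into {\em lines} of size $h$, such that lines from different partitions meet in exactly one point. The partitions are called {\em parallel classes}. The scheme of the net has one relation for collinearity in each class, and one for noncollinearity if that occurs. It is well known that this scheme is formally self-dual. A {\em translation group} is a group of permutations of $X$ that is regular on points and sends each line to a line of the same class.

\begin{theorem}\label{thm:net}
For $k\geq3$, the scheme of a net has a planar dual if and only if the net has an abelian translation group.
\end{theorem}

\begin{proof}
Given such a group, identify it with $X$ and let $W$ be its character table. The vectors $u_{y,y'}$ are characters, so they are eigenvectors of every translation-invariant matrix. Theorem \ref{thm:main} gives a planar dual.

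Conversely, take $W$ over $\cA$ as in Theorem \ref{thm:main}(ii), and fix $x_0\in X$. Replacing $W(y,x)$ by $W(y,x_0)^{-1}W(y,x)$ preserves \eqref{eq:II} and \eqref{eq:eigen}. So we may assume that $u_{y,y'}(x_0)=1$ for all $y,y'$. We multiply these vectors pointwise, so that $u_{y,y'}u_{y',y''}=u_{y,y''}$.

Let $F_i$ be the idempotent that averages over the lines of class $i$. Write $y\sim_iy'$ if $u_{y,y'}$ is constant on each of these lines. This is an equivalence relation, with matrix $\Psi_W(F_i)$. We have $F_i\circ F_i=h^{-1}F_i$, and $F_i\circ F_j=h^{-2}I$ for $i\neq j$. By Lemma \ref{lem:nomura},
\[
\Psi_W(F_i)^2=h\Psi_W(F_i),\qquad\Psi_W(F_i)\Psi_W(F_j)=J\quad(i\neq j).
\]
So the relations $\sim_i$ make $Y$ a net of order $h$. Put
\[
S_i=\{u_{y,y'}\mid y\sim_iy'\},\qquad S=\{u_{y,y'}\mid y,y'\in Y\}.
\]
Then $S\subseteq S_iS_j$ whenever $i\neq j$.

Suppose that $y\sim_iy'$ and $y\sim_jz$, with $i\neq j$. Let $z'$ satisfy $z\sim_iz'$ and $y'\sim_jz'$. Then $u_{y,y'}u_{y',z'}=u_{y,z}u_{z,z'}$. On the line of class $j$ through $x_0$, the two factors from $S_j$ equal $1$. This line meets every line of class $i$, so $u_{y,y'}=u_{z,z'}$. Similarly $u_{y',z'}=u_{y,z}$. Thus
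\begin{equation}\label{eq:parallel}
u_{z,z'}=u_{y,y'},\qquad u_{y,y'}u_{y,z}=u_{y,z}u_{y,y'}.
\end{equation}

Since $k\geq3$, any two points of $Y$ are joined by two steps in classes other than $i$. By \eqref{eq:parallel}, for every $z\in Y$ each element of $S_i$ has the form $u_{z,z'}$ with $z\sim_iz'$. Since $S\subseteq S_1S_2$, each element of $S$ has the form $u_{z,z'}$. Hence $S$ is a group, and each $S_i$ is a subgroup. By \eqref{eq:II}, the vectors $u_{z,z'}$ for fixed $z$ are distinct. So $|S|=h^2$ and $|S_i|=h$.

Let $t\in S_i$ and $t'\in S_j$ with $i\neq j$. By \eqref{eq:parallel} they commute pointwise. Given $x,x'\in X$, evaluate where the line of class $i$ through $x$ meets the line of class $j$ through $x'$. This shows that $t(x)$ commutes with $t'(x')$. Since $S\subseteq S_jS_l$ for distinct $i,j,l$, the values of elements of $S_i$ commute with the values of all elements of $S$. Therefore all values of all elements of $S$ commute.

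These finitely many values have finite order. They generate a nonzero finite-dimensional commutative algebra, which has a homomorphism $\varepsilon$ onto $\C$. Each $x\in X$ now defines a character $\hat x:t\mapsto\varepsilon(t(x))$ of the abelian group $S$. By \eqref{eq:II}, $\sum_x\hat x(t)=0$ for $t\neq1$. So $\sum_x\hat x$ is the regular character, and $x\mapsto\hat x$ is a bijection $X\to\widehat S$.

Points on a line of class $i$ have the same restriction to $S_i$. The fibers of this restriction have size $h$. So the lines of class $i$ are the cosets of the annihilator of $S_i$, and $\widehat S$ is an abelian translation group.
\end{proof}

\begin{corollary}
The scheme of a finite affine plane has a planar dual if and only if the plane is a translation plane. The scheme of the net formed by the rows, columns and symbols of a Latin square has a planar dual if and only if the square is isotopic to the table of an abelian group.
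\end{corollary}

\begin{proof}
Given an abelian translation group, the lines through a point are subgroups, any two of which are complementary. The other lines are their cosets. For $k=h+1$ this is the description of a translation plane by a spread. For $k=3$, the third subgroup is the graph of an isomorphism between the first two, and the net is that of their addition table. In both cases the converse is immediate. Apply Theorem \ref{thm:net}.
\end{proof}

\noindent{\bf Keywords.} Association scheme, planar duality, scaffold, type II matrix, Nomura algebra.

\noindent{\bf 2020 Mathematics Subject Classification.} 05E30, 05B20.

\end{document}
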